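\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Stable weak$^*$-fpp in $\ell_1$: a short proof]{Stable Weak$^*$ Fixed Point Property in $\ell_1$: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Casini, Miglierina, Piasecki and Popescu: a predual of $\ell_1$ induces the stable $w^*$-fixed point property if and only if the $w^*$-limit points of the extreme points of $B_{\ell_1}$ lie in a ball about the origin of radius less than one. Necessity comes from a renorming built on the difference set of a simplex, and sufficiency from a nested sequence of balls. The same two arguments give the exact stability constant, whose determination previously required a separate and longer proof.
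\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $X$ be a real Banach space with closed unit ball $B_X$. We say that $X^*$ has the $\sigma(X^*,X)$-fixed point property (briefly, $\sigma(X^*,X)$-fpp or $w^*$-fpp) if every nonexpansive self-mapping of a nonempty convex $w^*$-compact subset of $X^*$ has a fixed point. The choice of the predual matters: $\ell_1$ has this property as the dual of $c_0$ (see \cite{Karlovitz}), but not as the dual of $c$. The preduals of $\ell_1$ for which it holds are described in \cite{CMP}.

The main result of Casini, Miglierina, Piasecki and Popescu in \cite{CMPP} (Theorem 3.4; we use the numbering of the arXiv version) determines when the property survives all small perturbations of a predual $X$ of $\ell_1$. The answer involves the number
\[
r^*(X)=\sup\left\{\|e^*\|: e^*\in(\ext B_{\ell_1})'\right\}\in[0,1],
\]
where $(\ext B_{\ell_1})'$ is the set of $\sigma(\ell_1,X)$-limit points of the extreme points of $B_{\ell_1}$. Stability holds exactly when $r^*(X)<1$, which is a polyhedrality condition of Fonf and Vesel\'y \cite{FV}. The proof in \cite{CMPP} also shows that the $w^*$-fpp persists at Banach--Mazur distance less than $2/(1+r^*(X))$ from $X$. The optimality of this bound for $0<r^*(X)<1$ was left open there and was established by the same authors in \cite{CMPP2}. Their argument passes to a quotient of $X$ isometric to a hyperplane of $c$, perturbs the hyperplane, and computes the dual of a special norm case by case.

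The purpose of this note is to prove all these facts by two brief arguments.

To destroy the $w^*$-fpp we use the simplex $K$ and the shift considered in \cite{CMPP} (see also \cite{JP,Lim}), and, as in \cite{CMPP,CMPP2}, we obtain the new dual ball as a convex hull. The change is that we adjoin $\frac12(K-K)$ to a multiple of $B_{\ell_1}$, whereas \cite{CMPP} adjoins multiples of $K$ and $-K$. Nonexpansiveness concerns only differences of points of $K$, and on these a single inequality identifies the new norm. This choice is optimal for every value of $r^*(X)$.

To produce fixed points, \cite{CMPP} adapts an iteration of Soardi \cite{Soardi}, which rests on his lemma on invariant sets of controlled diameter and on estimates of double limits. We need neither of these. Nor do we use normal structure, as in the general theory of \cite{DGJ}, or minimal invariant sets. We show that a ball containing an approximate fixed point sequence contains a ball, smaller by a fixed factor, with the same property. The ingredients of this step are known. Lemma \ref{lem} is essentially the elementary part of Lemma 3.2 in \cite{CMPP}, and we prove it in full. The invariance of the sublevel sets of an asymptotic radius is classical (see \cite{GK}), and it has been combined with the additivity of the $\ell_1$-norm by Goebel and Kuczumow \cite{GKu}, Lim \cite{Lim} and Lin \cite{Lin}.

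We end with notation and two standard facts. The usual norms of $X$, $\ell_1$ and $c^*$ are all denoted by $\|\cdot\|$. We write $B(v^*,R)$ for the closed $\ell_1$-ball with centre $v^*$ and radius $R\geq0$, and $(e_n^*)$ for the standard basis of $\ell_1$. A predual $X$ of $\ell_1$ is separable, so the $w^*$-topology is metrizable on bounded sets. Since $\ext B_{\ell_1}=\{\pm e_n^*:n\in\mathbb N\}$, the elements of $(\ext B_{\ell_1})'$ are, up to sign, the $w^*$-limits of subsequences of $(e_n^*)$.

An \emph{approximate fixed point sequence} (afps) of a mapping $T$ is a sequence $(x_n^*)$ in its domain with $x_n^*-Tx_n^*\to0$ in norm. If $T$ is nonexpansive, then every nonempty bounded closed convex $T$-invariant set $C$ contains an afps: fix $z^*\in C$ and take the fixed points of the contractions $\frac1n z^*+(1-\frac1n)T$ of $C$.

\section{Stability of the $w^*$-fixed point property in $\ell_1$}

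We work with the notion of stability introduced in \cite{CMPP}. Here $d$ denotes the Banach--Mazur distance.

\begin{dfn}
The space $X^*$ has the \emph{stable} $\sigma(X^*,X)$-fpp if, for some $\gamma>1$, the dual of every Banach space $Y$ with $d(X,Y)<\gamma$ has the $\sigma(Y^*,Y)$-fpp.
\end{dfn}

The only preparation needed is a comparison of $w^*$-limits with coordinatewise limits.

\begin{lem}\label{lem}
Let $X$ be a predual of $\ell_1$. Suppose that $(x_n^*)\subset\ell_1$ converges to $x^*$ in $\sigma(\ell_1,X)$ and to $u^*\in\ell_1$ coordinatewise, and that $\|x_n^*-u^*\|\to\rho$. Then
\begin{gather}
\lim_n\|x_n^*-z^*\|=\rho+\|z^*-u^*\|\quad\text{for every } z^*\in\ell_1,\label{add}\\
\|x^*-u^*\|\leq r^*(X)\,\rho.\label{gap}
\end{gather}
\end{lem}

\begin{proof}
After a translation, $u^*=0$. The numbers $|x_n^*(i)-z^*(i)|-|x_n^*(i)|$ are bounded in modulus by $|z^*(i)|$ and tend to $|z^*(i)|$ as $n\to\infty$. Summing over $i$ gives \eqref{add} by dominated convergence. For $x\in B_X$ and $N\in\mathbb N$ we have
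\[
x^*(x)=\lim_n\sum_{i>N}x_n^*(i)\,e_i^*(x)\leq\rho\,\sup_{i>N}|e_i^*(x)|.
\]
As $N\to\infty$, the supremum tends to $\limsup_i|e_i^*(x)|$. This number equals $|e^*(x)|$ for the $w^*$-limit $e^*$ of some subsequence of $(e_i^*)$, so it is at most $r^*(X)$. This proves \eqref{gap}.
\end{proof}

\begin{thm}[\cite{CMPP,CMPP2}]\label{main}
Let $X$ be a predual of $\ell_1$ and let $r=r^*(X)$.
\begin{enumerate}
\item[(a)] For every $\gamma>\frac{2}{1+r}$ there is a Banach space $Y$ with $d(X,Y)<\gamma$ such that $Y^*$ fails the $\sigma(Y^*,Y)$-fpp.
\item[(b)] If $d(X,Y)<\frac{2}{1+r}$, then $Y^*$ has the $\sigma(Y^*,Y)$-fpp.
\end{enumerate}
In particular, the following are equivalent.
\begin{enumerate}
\item[(i)] $\ell_1$ has the stable $\sigma(\ell_1,X)$-fpp;
\item[(ii)] $(\ext B_{\ell_1})'\subset sB_{\ell_1}$ for some $0\leq s<1$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (ii) says that $\frac{2}{1+r}>1$. Thus (a) gives (i)\,$\Rightarrow$\,(ii), and (b) gives (ii)\,$\Rightarrow$\,(i). We begin with (a).

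\smallskip
\textbf{Step 1.} (\textit{An inequality.}) Choose a subsequence $(e_{n_k}^*)_{k\geq1}$ of the basis with a $w^*$-limit $e^*$ such that $1+\|e^*\|>2/\gamma$. Discarding finitely many terms, we make $\delta=\sum_k|e^*(n_k)|$ so small that
\[
m:=\frac{1+\|e^*\|}{2}-\delta>\frac1\gamma .
\]
Note that $m\leq1$. Identify $c^*$ with the space of summable sequences $a=(a_0,a_1,\dots)$, where $a_0$ is the coefficient of the limit functional. The operator
\[
J:c^*\to\ell_1,\qquad Ja=a_0e^*+\sum_{k\geq1}a_ke_{n_k}^*,
\]
is the adjoint of the operator $x\mapsto(e_{n_k}^*(x))_{k\geq1}$ from $X$ to $c$. Hence it is $w^*$-continuous, and $\|J\|\leq1$. Let $H=\{a\in c^*:\sum_{k\geq0}a_k=0\}$. This hyperplane is $w^*$-closed, since $\sum_{k\geq0}a_k$ is the value of $a$ at $(1,1,\dots)\in c$. Every $a\in H$ satisfies $2|a_0|\leq\|a\|$, and therefore
\begin{equation}\label{low}
\begin{aligned}
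\|Ja\|&=|a_0|\,(\|e^*\|-\delta)+\sum_{k\geq1}|a_k+a_0e^*(n_k)|\\
&\geq|a_0|\,(\|e^*\|-2\delta)+\sum_{k\geq1}|a_k|
=\|a\|-2(1-m)|a_0|\geq m\|a\|.
\end{aligned}
\end{equation}

\textbf{Step 2.} (\textit{The new dual ball.}) Put
\[
D=\conv\left(mB_{\ell_1}\cup J(B_H)\right).
\]
As the convex hull of two symmetric convex $w^*$-compact sets, $D$ is symmetric and $w^*$-compact, and $mB_{\ell_1}\subset D\subset B_{\ell_1}$. So $D$ is the dual ball of a renorming $Y$ of $X$ with $d(X,Y)\leq1/m<\gamma$.

Suppose that $a\in H$ and $Ja\in D$. Then $\|Ja-(1-t)Jb\|\leq tm$ for some $t\in[0,1]$ and $b\in B_H$. By \eqref{low}, $\|a-(1-t)b\|\leq t$, whence $\|a\|\leq1$. Conversely, $J(B_H)\subset D$. Thus
\begin{equation}\label{iso}
\|Ja\|_{Y^*}=\|a\|\quad\text{for every } a\in H.
\end{equation}

\textbf{Step 3.} (\textit{The shift.}) The set $\Delta=\{a\in B_{c^*}:\sum_{k\geq0}a_k=1\}$ of probability vectors is convex and $w^*$-compact, and hence so is $K=J(\Delta)\subset Y^*$. Since $\Delta-\Delta\subset H$, by \eqref{iso} the map $J$ is an isometry of $\Delta$ onto $(K,\|\cdot\|_{Y^*})$. The shift $(a_0,a_1,\dots)\mapsto(0,a_0,a_1,\dots)$ is a fixed point free isometry of $\Delta$ into itself, and $J$ carries it to such a self-mapping of $K$. This proves (a).

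\medskip
We turn to (b). Take an isomorphism $A$ of $X$ onto $Y$ with $\|A\|=1$ and $\lambda=\|A^{-1}\|<\frac{2}{1+r}$. The $w^*$-homeomorphism $A^*$ identifies $Y^*$ with $\ell_1$ under a norm $\tn{\cdot}$ such that
\[
\|x^*\|\leq\tn{x^*}\leq\lambda\|x^*\|\quad\text{for every } x^*\in\ell_1.
\]
Put $q=\lambda(1+r)-1\in[0,1)$. Let $K\subset\ell_1$ now be any nonempty convex $\sigma(\ell_1,X)$-compact set, and let $T:K\to K$ be $\tn{\cdot}$-nonexpansive. Call a closed $\ell_1$-ball \emph{good} if it contains an afps of $T$. We claim that
\begin{center}
\emph{every good ball $B(v^*,R)$ contains a good ball of radius at most $qR$.}
\end{center}

Let $(x_n^*)$ be an afps in $B(v^*,R)$. Passing to a subsequence, we may assume that it satisfies the hypotheses of Lemma \ref{lem} for some $x^*\in K$, $u^*\in\ell_1$ and $\rho\geq0$. By \eqref{add}, $\rho+\|v^*-u^*\|\leq R$. Hence the ball $B(u^*,q\rho)$ is contained in $B(v^*,R)$ and has radius at most $qR$. To see that it is good, consider
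\[
C=\left\{z^*\in K:\limsup_n\tn{x_n^*-z^*}\leq(1+q)\rho\right\}.
\]
This set is bounded, closed and convex. It is $T$-invariant, because
\[
\tn{x_n^*-Tz^*}\leq\tn{x_n^*-Tx_n^*}+\tn{x_n^*-z^*}.
\]
It contains $x^*$, because \eqref{add} and \eqref{gap} give
\[
\limsup_n\tn{x_n^*-x^*}\leq\lambda\left(\rho+\|x^*-u^*\|\right)\leq\lambda(1+r)\rho=(1+q)\rho.
\]
Therefore $C$ contains an afps. On the other hand, \eqref{add} shows that every $z^*\in C$ satisfies $\rho+\|z^*-u^*\|\leq(1+q)\rho$. So $C\subset B(u^*,q\rho)$, and the claim follows.

Any ball containing $K$ is good, so the claim yields a decreasing sequence of good balls with radii tending to $0$. By completeness they have a common point $p^*$. Choose a point $z_k^*\in K$ in the $k$-th ball with $\|z_k^*-Tz_k^*\|<1/k$. Then $z_k^*\to p^*$ in norm, so $p^*\in K$ and $Tp^*=p^*$.
\end{proof}

\begin{rem}
In the proof of (a) we have $J(B_H)=\frac12(K-K)$, and the norm of $Y$ is
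\[
\|x\|_Y=\max\Big\{m\|x\|,\ \tfrac12\sup_{j,k}\big|e_{n_j}^*(x)-e_{n_k}^*(x)\big|\Big\}.
\]
For $X=c_0$ and $n_k=k$ we get $m=\frac12$, and the dual norm is $2\max\{\|(x^*)^+\|,\|(x^*)^-\|\}$. Up to the factor $2$, this is the norm in Lim's example \cite{Lim}.
\end{rem}

\begin{rem}
The proof of (b) never uses the $w^*$-lower semicontinuity of $\tn{\cdot}$. It therefore applies to every norm on $\ell_1$, dual or not, such that $\|\cdot\|\leq\tn{\cdot}\leq\lambda\|\cdot\|$ with $\lambda<\frac{2}{1+r^*(X)}$, provided compactness refers to $\sigma(\ell_1,X)$. The case $X=c_0$ is Soardi's stability theorem for $\ell_1$ \cite{Soardi}.
\end{rem}

\end{document}
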